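\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\ep}{\varepsilon}

\title{Phase transition for the stochastic heat equation with colored noise:
a short proof and a corrected criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

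\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear stochastic heat equation on $\R^d$ with measure-valued
initial data and a Gaussian noise that is white in time and has spatial
correlation $f$. A theorem of Chen and Kim states that the second moment Lyapunov
exponent has a phase transition exactly when
$\int|\xi|^{-2}\hat f(\ud\xi)<\infty$. The necessity of this condition is false:
$f(x)=(1+|x|^2)^{-1}$ is a counterexample in every dimension $d\ge3$. We give a
short proof of the other assertions of that theorem, and of the correct
criterion: there is a phase transition if and only if $f$ satisfies a Hardy
inequality, whose best constant gives the exact threshold. The proof rests on a
Brownian bridge estimate and the spectral theorem. It also gives existence, the
two-point moment formulas, and bounds on the intermittency fronts.
\end{abstract}

\section{Introduction}

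This paper concerns the stochastic heat equation
\begin{align}\label{E:SHE}
\begin{cases}
\displaystyle\left(\frac{\partial}{\partial t}-\frac{\nu}{2}\Delta\right)u(t,x)
=\rho(u(t,x))\,\dot M(t,x), & t>0,\ x\in\R^d,\\[0.5em]
u(0,\cdot)=\mu,
\end{cases}
\end{align}
in the setting of Chen and Kim \cite{CK}. Here $\nu>0$, and $\rho$ is Lipschitz
with $\rho(0)=0$. We put $L_\rho:=\sup_{z\ne0}|\rho(z)|/|z|$. The noise is
centered Gaussian with covariance $\delta_0(t-s)f(x-y)$. The correlation
$f\not\equiv0$ is a symmetric, nonnegative and nonnegative-definite function (or
tempered measure), and its Fourier transform satisfies \emph{Dalang's condition}
\cite{Dalang}:
\[
\Upsilon(\beta):=(2\pi)^{-d}\int_{\R^d}\frac{\hat f(\ud\xi)}{\beta+|\xi|^2}<\infty
\qquad\text{for $\beta>0$.}
\]
The initial datum lies in the class $\calM_H(\R^d)$ of signed measures with
$\int e^{-a|x|^2}|\mu|(\ud x)<\infty$ for all $a>0$. We write $\mu>0$ if
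$\mu\ge0$ and $\mu\ne0$, and we set
\[
G(t,x):=(2\pi\nu t)^{-d/2}e^{-|x|^2/(2\nu t)},\qquad
J_0(t,\cdot):=\mu*G(t,\cdot),\qquad
k(t):=\int_{\R^d}G(t,z)f(z)\,\ud z.
\]

For the large-time results we make the two further assumptions of \cite{CK}. The
first is that
\begin{align}\label{E:lip}
l_\rho:=\inf_{z\neq0}\frac{\rho(z)}{|z|}>0.
\end{align}
We also allow $\rho(z)=\lambda z$ with $\lambda>0$, and then put
$l_\rho:=\lambda$. The second is \emph{weak positivity}:
\begin{align}\label{E:Pos}
\mu\ge0\quad\Longrightarrow\quad u(t,x)\ge0\ \text{ a.s., for all $t>0$ and $x\in\R^d$.}
\end{align}
This is a standing hypothesis in \cite{CK}. It has since been proved in the
present generality by Chen and Huang \cite{CH}.

\bigskip
Let $\overline m_p(x)$ and $\underline m_p(x)$ be the upper and lower limits of
$t^{-1}\log\E|u(t,x)|^p$ as $t\to\infty$, and write $m_p(x)$ when they agree. The
solution is \emph{fully intermittent} if $m_1\equiv0$ and
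$\inf_x\underline m_2(x)>0$. There is a \emph{phase transition} if, for some
constants $0<\underline\lambda_c\le\overline\lambda_c<\infty$,
\begin{align}\label{E:Phase}
\sup_x\overline m_2(x)=0\ \text{ when $L_\rho<\underline\lambda_c$},
\qquad
\inf_x\underline m_2(x)>0\ \text{ when $l_\rho>\overline\lambda_c$}.
\end{align}
These questions go back to Carmona and Molchanov \cite{CM} on the lattice, and
Foondun and Khoshnevisan \cite{FK} obtained exponential growth for \eqref{E:SHE}
when $l_\rho$ is large. Chen and Kim consider initial data such that
\begin{align}\label{E:Init}
\mu>0\qquad\text{and}\qquad\int_{\R^d}e^{-\beta|x|}\mu(\ud x)<\infty\quad\text{for all $\beta>0$,}
\end{align}
together with the three conditions
\begin{gather}
\Upsilon(0):=\lim_{\beta\downarrow0}\Upsilon(\beta)<\infty,\label{E:iff1}\\
d\ge3\quad\text{and}\quad\int_{\R^d}\frac{f(z)}{|z|^{d-2}}\,\ud z<\infty,\label{E:iff2}\\
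\int_0^\infty k(t)\,\ud t<\infty.\label{E:iff3}
\end{gather}
Their phase transition theorem \cite[Theorem 1.3]{CK} makes three assertions.
\begin{enumerate}
\item[(A)] Conditions \eqref{E:iff1}, \eqref{E:iff2} and \eqref{E:iff3} are equivalent.
\item[(B)] If they hold, there is a phase transition.
\item[(C)] If they fail, the solution is fully intermittent, however small $l_\rho>0$ is.
\end{enumerate}
The theorem cannot be proved as stated, because \emph{assertion (C) is false}.
The following example is independent of the rest of the paper.

\begin{example}[A counterexample to (C)]\label{Eg:Counter}
Let $d\ge3$ and
\[
f(x)=\frac1{1+|x|^2}=\int_0^\infty e^{-s}e^{-s|x|^2}\,\ud s.
\]
This function is positive, bounded and nonnegative-definite, so Dalang's
condition holds. The integral in \eqref{E:iff2} diverges, and so
$\Upsilon(0)=\infty$ by (A). Let $\mu$ be Lebesgue measure and
$\rho(z)=\lambda z$. (By \eqref{E:Pos}, $\rho(z)=\lambda|z|$ gives the same
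solution.) By It\^o's isometry, $\E[u(t,x)u(t,x')]=v(t,x-x')$, where $v$ is
bounded on bounded time intervals and solves
\[
\partial_tv=\nu\Delta v+\lambda^2fv,\qquad v(0,\cdot)=1.
\]
Direct differentiation gives
\[
\Delta f^{1/4}=\Big(\frac54\,\frac{|x|^2}{1+|x|^2}-\frac d2\Big)f^{5/4}\le-\frac14f^{5/4}.
\]
Hence, if $\lambda^2\le\nu/4$, the function $w:=1+\lambda^2tf^{1/4}$ satisfies
\[
\nu\Delta w+\lambda^2fw
=\lambda^2f+\lambda^2t\big(\nu\Delta f^{1/4}+\lambda^2f^{5/4}\big)
\le\lambda^2f\le\lambda^2f^{1/4}=\partial_tw.
\]
The maximum principle gives $v\le w$. Thus $\E[u(t,x)^2]\le1+\lambda^2t$ for all
$t$ and $x$, and the solution is not intermittent.
\end{example}

In \cite{CK}, (C) is deduced from the lower bound in Lemma 2.7. The induction
there applies, at times in $[t/2,t]$, a Gaussian inequality that was derived for
times in $[0,t/2]$. The same criterion appears as Theorem 1.7 in the arXiv
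version of \cite{HLN}, and Example \ref{Eg:Counter} applies to it as well.

\bigskip
We prove (A) and (B) in full, and we replace (C) by a necessary and sufficient
condition. For real $\phi\in C_c^\infty(\R^d)$ and $\lambda>0$, define
\[
\calQ_\lambda(\phi):=\lambda^2\int\phi^2f-\nu\int|\nabla\phi|^2,\qquad
\calE(\lambda):=\sup_{\Norm{\phi}_{L^2}=1}\calQ_\lambda(\phi).
\]
Let $\lambda_c\ge0$ be the largest constant in the \emph{Hardy inequality}
\begin{align}\label{E:Hardy}
\lambda_c^2\int\phi^2f\le\nu\int|\nabla\phi|^2\qquad\text{for all $\phi\in C_c^\infty(\R^d)$.}
\end{align}
It is finite because $f\not\equiv0$.

\begin{theorem}\label{T:Phase}
Assume \eqref{E:Init}. For every $x\in\R^d$ we have $m_1(x)=0$ and
\begin{align}\label{E:Main}
0\le\calE(l_\rho)\le\underline m_2(x)\le\overline m_2(x)\le\calE(L_\rho)<\infty.
\end{align}
Moreover:
\begin{enumerate}
\item[(1)] If $L_\rho\le\lambda_c$, then $m_2\equiv0$. If $l_\rho>\lambda_c$, the
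solution is fully intermittent. Hence there is a phase transition if and only if
$\lambda_c>0$, and then \eqref{E:Phase} holds with
$\underline\lambda_c=\overline\lambda_c=\lambda_c$.
\item[(2)] Conditions \eqref{E:iff1}, \eqref{E:iff2} and \eqref{E:iff3} are
equivalent. They imply that $\lambda_c^2\ge\nu/\Upsilon(0)>0$.
\item[(3)] If $d\le2$, or if $\sup_{t>0}t\,k(t)=\infty$, then $\lambda_c=0$.
\end{enumerate}
\end{theorem}

By part (3), the conclusion of (C) does hold for $d=1,2$ and for the Riesz
kernels $|x|^{-\alpha}$ with $0<\alpha<2\wedge d$. In general, no condition on
$\Upsilon$ or $k$ can replace the condition $\lambda_c>0$; see Example
\ref{Eg:Same}.

\bigskip
The same estimates locate the intermittency fronts of \cite{ConusK}. Let
$\underline\lambda(2)$ be the supremum of those $\alpha>0$ for which
$t^{-1}\sup_{|x|\ge\alpha t}\log\E[u(t,x)^2]$ has a positive lower limit, with
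$\sup\emptyset=0$. Let $\overline\lambda(2)$ be the infimum of those $\alpha>0$
for which it has a negative upper limit.

\begin{theorem}\label{T:Front}
If $\mu>0$ and $\int e^{\beta|x|}\mu(\ud x)<\infty$ for some $\beta>0$, then
\[
\sqrt{\nu\,\calE(l_\rho)}\le\underline\lambda(2)\le\overline\lambda(2)
\le\frac{\nu\beta}2+\frac{\calE(L_\rho)}{2\beta}.
\]
\end{theorem}

\begin{remark}[Earlier work]
The closest result is due to Huang, L\^e and Nualart \cite{HLN}. For linear
$\rho$ they obtain variational formulas for the exponents and fronts of all
integer moments, using large deviations for Brownian bridges. The expressions in
\eqref{E:Main} and in Theorem \ref{T:Front} are therefore theirs in the linear
case, as is the test $\sup_tt\,k(t)=\infty$. The comparison with the centered
bridge and the smoothing of $f$ in Lemma \ref{L:Spec} also follow \cite{HLN}.
Our existence proof uses the weighted norm and the bridge estimate of Huang
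\cite{Huang}. The description of $m_2$ as the top of a spectrum goes back to
\cite{CM}, and the passage from $L^2$ bounds to kernel bounds is a standard
device for Schr\"odinger semigroups \cite{Simon}.

The special role of inverse-square correlations is also known. Mueller and Tribe
\cite{MT} constructed measure-valued solutions for $f(x)=|x|^{-2}$, $d\ge3$ and
small noise. Cao, Rang and Wu \cite{CRW} showed that the quenched free energy of
the Brownian polymer with such tails vanishes at high temperature; see also the
discussion in \cite{BC}. To our knowledge, the conflict with (C) has not been
pointed out before.
\end{remark}

The simplification lies in Lemma \ref{L:Spec}, where each of the two kernel
bounds comes from one application of the spectral theorem. It takes the place of
the inductive upper and lower estimates on iterated kernels in \cite{CK} and, for
the second moment, of the large deviation analysis in \cite{HLN}. No result of
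\cite{CK}, \cite{HLN} or \cite{Huang} is used in the proofs.

\bigskip
Section \ref{S:ExUni} constructs the solution and proves the moment formulas.
Sections \ref{S:Phase} and \ref{S:Front} prove Theorems \ref{T:Phase} and
\ref{T:Front}, and the Appendix contains two examples. We write $\Norm{\cdot}_2$
for the norm of $L^2(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the inner
product of $L^2(\R^d)$. The constants $c,C>0$ may change from line to line.

\section{Existence and uniqueness}\label{S:ExUni}

\subsection{Some prerequisites}

If $f$ is a measure, we read $f(z)\,\ud z$ as $f(\ud z)$, and
$f(z-z')\,\ud z\,\ud z'$ in the variables $z-z'$ and $z'$. Since
$k(t)=(2\pi)^{-d}\int e^{-\nu t|\xi|^2/2}\hat f(\ud\xi)$ and $\hat f\ge0$, the
function $k$ is nonincreasing, and
\begin{align}\label{E:k}
\big(f*G(t,\cdot)\big)(x)\le k(t),\qquad
\int_0^\infty e^{-\gamma t}k(t)\,\ud t=\frac2\nu\,\Upsilon\Big(\frac{2\gamma}\nu\Big)
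\quad(\gamma\ge0).
\end{align}
For a function $h(t,x,x')$, define
\[
(\calT h)(t,x,x'):=\int_0^t\ud s\iint_{\R^{2d}}
G(t-s,x-z)\,G(t-s,x'-z')\,f(z-z')\,h(s,z,z')\,\ud z\,\ud z'.
\]

We use the following standard facts about Walsh integrals
\cite{Walsh,Dalang,DF}. An adapted $L^2(\Omega)$-continuous field has a
predictable version. For a predictable field $X$, put
\[
R(s,z,z'):=\E[X(s,z)X(s,z')],\qquad A(s,z,z'):=\E|X(s,z)X(s,z')|.
\]
If $\calT A(t,x,x)<\infty$ for all $(t,x)$, then
\[
(G\star X)(t,x):=\int_0^t\!\!\int_{\R^d}G(t-s,x-z)X(s,z)\,M(\ud s,\ud z)
\]
is well defined and centered. In that case $\calT A$ is finite everywhere, by the
Cauchy--Schwarz inequality, and
$\E[(G\star X)(t,x)\,(G\star X)(t,x')]=\calT R(t,x,x')$. A \emph{solution} of
\eqref{E:SHE} is a predictable field $u$ such that $G\star\rho(u)$ is well
defined in this sense and $u=J_0+G\star\rho(u)$ a.s.\ at each $(t,x)$.

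\subsection{Statement of the result}

Let $G_{y,y'}(t,x,x'):=G(t,x-y)G(t,x'-y')$ and
$J_1(t,x,x'):=J_0(t,x)J_0(t,x')$. Define
\begin{gather*}
P^\lambda_t(x,x';y,y'):=\sum_{n\ge0}\lambda^{2n}(\calT^nG_{y,y'})(t,x,x'),\\
g_\lambda(t,x,x'):=\sum_{n\ge0}\lambda^{2n}(\calT^nJ_1)(t,x,x')
=\iint_{\R^{2d}}P_t^\lambda(x,x';y,y')\,\mu(\ud y)\,\mu(\ud y').
\end{gather*}
Lemma \ref{L:Bridge} below shows that these expressions converge absolutely. In
the notation of \cite{CK}, $P_t^\lambda(x,x';y,y')$ is
$\lambda^{-2}\calK_\lambda(t,x-y,x'-y';y'-y)$. We also put
$J_+(t,\cdot):=|\mu|*G(t,\cdot)$.

\begin{theorem}\label{T:ExUni}
Let $\mu\in\calM_H(\R^d)$. Up to versions, \eqref{E:SHE} has exactly one solution
such that
\begin{align}\label{E:Class}
\Norm{u(t,x)}_2\le C_T\,J_+(t,x)\qquad\text{on $(0,T]\times\R^d$, for every $T>0$,}
\end{align}
and this solution is $L^2(\Omega)$-continuous. For any solution $u$, the function
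$g(t,x,x'):=\E[u(t,x)u(t,x')]$ satisfies:
\begin{enumerate}
\item[(1)] $g=g_\lambda$, if $\rho(z)=\lambda z$;
\item[(2)] $g\le g_{L_\rho}$, if $u\ge0$;
\item[(3)] $g\ge g_{l_\rho}$, if \eqref{E:lip} holds.
\end{enumerate}
In cases (1) and (2), the bound \eqref{E:Class} holds automatically.
\end{theorem}

This is \cite[Theorem 2.4]{CK} with the uniqueness class made explicit. When
$\rho$ is nonlinear and the solution may change sign, we prove uniqueness only in
the class \eqref{E:Class}.

\subsection{Proof of Theorem \ref{T:ExUni}}

Let $\kappa(\gamma):=(4/\nu)\Upsilon(2\gamma/\nu)$, which tends to $0$ as
$\gamma\to\infty$.

\begin{lemma}\label{L:Bridge}
Let $h=G_{y,y'}$, or let $h(t,x,x')=J_+(t,x)J_+(t,x')$. For $0<s<t$,
\begin{align}\label{E:Bridge}
\iint G(t-s,x-z)G(t-s,x'-z')f(z-z')h(s,z,z')\,\ud z\,\ud z'
\le k\big(s\wedge(t-s)\big)\,h(t,x,x').
\end{align}
Consequently, for $\gamma>0$,
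\begin{align}\label{E:Contr}
\calT(e^{\gamma t}h)\le\kappa(\gamma)\,e^{\gamma t}h,\qquad\text{and}\qquad
P^\lambda_t\le\frac{e^{\gamma t}\,G_{y,y'}}{1-\lambda^2\kappa(\gamma)}
\quad\text{if $\lambda^2\kappa(\gamma)<1$.}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $h=G_{y,y'}$ and then integrate against
$|\mu|\otimes|\mu|$. With $\sigma=s(t-s)/t$ and $m=y+\frac st(x-y)$, we have
\[
G(t-s,x-z)\,G(s,z-y)=G(t,x-y)\,G(\sigma,z-m),
\]
and likewise for the primed variables. So the left side of \eqref{E:Bridge}
equals $h(t,x,x')\,(f*G(2\sigma,\cdot))(m-m')$. Now use \eqref{E:k} and
$2\sigma\ge s\wedge(t-s)$. The first bound in \eqref{E:Contr} follows because
\[
\int_0^te^{-\gamma(t-s)}k\big(s\wedge(t-s)\big)\,\ud s
\le2\int_0^\infty e^{-\gamma s}k(s)\,\ud s=\kappa(\gamma).
\]
Iterating it gives $\calT^nh\le\kappa(\gamma)^ne^{\gamma t}h$, and hence the
second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ExUni}]
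\emph{Step 1: continuity.} Let $X$ be predictable and satisfy \eqref{E:Class}. We
claim that $G\star X$ is $L^2(\Omega)$-continuous. Fix $(t_0,x_0)$, take $(t,x)$
near it, and split the time integral at $t-\delta$, where $0<\delta<t_0/4$. By
\eqref{E:Bridge}, the part over $(t-\delta,t)$ has second moment at most
$CJ_+(t,x)^2\int_0^\delta k(s)\,\ud s$. This tends to $0$ with $\delta$, locally
uniformly in $(t,x)$. In the other part,
\[
G(t-s,x-z)\mathbf 1_{\{s<t-\delta\}}\le C_\delta\,G(t_0+1-s,x_0-z)
\qquad\text{if $|t-t_0|\le\tfrac12$ and $|x-x_0|\le1$,}
\]
because
$\frac{|x_0-z|^2}{t_0+1-s}\le\frac{|x-z|^2}{t-s}+\frac{|x-x_0|^2}{t_0+1-t}$.
So this part is continuous, by \eqref{E:Contr} and dominated convergence.

\smallskip
\emph{Step 2: existence and uniqueness.} If $\mu=0$, then $u=0$ is the only
solution satisfying \eqref{E:Class}. Otherwise, consider the Banach space of
adapted $L^2(\Omega)$-continuous fields, up to versions, with finite norm
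\[
N(u):=\sup_{t>0,\,x\in\R^d}e^{-\gamma t/2}\,\frac{\Norm{u(t,x)}_2}{J_+(t,x)}.
\]
By the Cauchy--Schwarz inequality and \eqref{E:Contr},
\[
N\big(G\star\rho(u)-G\star\rho(v)\big)\le\operatorname{Lip}(\rho)\sqrt{\kappa(\gamma)}\;N(u-v).
\]
Together with Step 1, this shows that $u\mapsto J_0+G\star\rho(u)$ is a
contraction of the space when $\gamma$ is large. Its fixed point is the desired
solution. The same estimate with $t$ restricted to $(0,T]$ gives uniqueness under
\eqref{E:Class}.

\smallskip
\emph{Step 3: moments.} Let $u$ be any solution, and define $R$ and $A$ from
$X=\rho(u)$. Then $g=J_1+\calT R$. For every $\lambda$, Tonelli's theorem and
\eqref{E:Contr} give
\begin{align*}
\sum_{n\ge0}\lambda^{2n}\calT^{n+1}A(t,x,x')
&=\int_0^t\ud s\iint P^\lambda_{t-s}(x,x';z,z')f(z-z')A(s,z,z')\,\ud z\,\ud z'\\
&\le Ce^{\gamma t}\,\calT A(t,x,x')<\infty.
\end{align*}
As $|R|\le A$, it follows that $\lambda^{2n}\calT^{n+1}R\to0$ pointwise. In case
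(1) we have $R=\lambda^2g$, and repeated substitution gives
\[
g=\sum_{j=0}^n\lambda^{2j}\calT^jJ_1+\lambda^{2n}\calT^{n+1}R.
\]
In case (2) we have $R\le L_\rho^2\,g$, so the same formula holds with ``$\le$''
and $\lambda=L_\rho$. In case (3) we have $R\ge l_\rho^2\,g$, so it holds with
``$\ge$'' and $\lambda=l_\rho$. Letting $n\to\infty$ proves (1)--(3). Finally,
each of (1) and (2) implies \eqref{E:Class}, by \eqref{E:Contr}.
\end{proof}

\section{The phase transition: proof of Theorem \ref{T:Phase}}\label{S:Phase}

Let $q_t:=G(2t,\cdot)$, the kernel of $e^{t\nu\Delta}$. Fix $\lambda>0$ and
define
\begin{align}\label{E:p}
p_t(a,b):=\sum_{n\ge0}\lambda^{2n}\!\!\int_{0<s_1<\dots<s_n<t}\!\!\ud s\int_{\R^{nd}}
q_{t-s_n}(a-z_n)\cdots q_{s_2-s_1}(z_2-z_1)\,q_{s_1}(z_1-b)\prod_{j=1}^nf(z_j)\,\ud z_j,
\end{align}
where the term $n=0$ is $q_t(a-b)$. Observe that
$G(t,x)G(t,x')=G\big(\frac t2,\frac{x+x'}2\big)\,q_t(x-x')$. In the integrals
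defining $P^\lambda$, the factor $f$ does not depend on the midpoints
$(z+z')/2$. Integrating these out gives
\begin{align}\label{E:Factor}
P^\lambda_t(x,x';y,y')=G\Big(\frac t2,\frac{x+x'-y-y'}2\Big)\,p_t(x-x',y-y').
\end{align}
In particular, $p_t(a,b)\le Ce^{\gamma t}q_t(a-b)$ for large $\gamma$, by
\eqref{E:Contr}.

\begin{lemma}\label{L:Spec}
The number $\calE(\lambda)$ is finite. Given $\theta<\calE(\lambda)$ and $r>0$,
there are $c,C>0$ such that, for all $t\ge3$,
\begin{alignat}{2}
p_t(a,b)&\ge c\,e^{\theta t}&&\text{for $|a|,|b|\le r$,}\label{E:pLow}\\
p_t(a,b)&\le C\,t^{d/2}e^{\calE(\lambda)t}\,q_t(a-b)\qquad&&\text{for all $a,b\in\R^d$.}\label{E:pUp}
\end{alignat}
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} The product of heat kernels in \eqref{E:p} is
$q_t(a-b)$ times the density of a Brownian bridge from $b$ to $a$, observed at
the times $s_1,\dots,s_n$. This is a Gaussian density on $\R^{nd}$. Its
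covariance $\Sigma$ does not depend on $(a,b)$, and its mean $m$ vanishes when
$a=b=0$. By Parseval's identity, the integral over $\R^{nd}$ equals
\[
q_t(a-b)\,(2\pi)^{-nd}\int_{\R^{nd}}e^{i\xi\cdot m-\xi\cdot\Sigma\xi/2}\,
\hat f(\ud\xi_1)\cdots\hat f(\ud\xi_n).
\]
The modulus of the integrand is its value at $a=b=0$. Therefore
\begin{align}\label{E:Center}
\frac{p_t(a,b)}{q_t(a-b)}\le\frac{p_t(0,0)}{q_t(0)}<\infty.
\end{align}
Define $p^\ep$ by \eqref{E:p} with $f_\ep:=f*q_\ep$ in place of $f$. This
multiplies $\hat f$ by $e^{-\nu\ep|\xi|^2}$, so dominated convergence gives
$p_t^\ep(a,b)\to p_t(a,b)$ as $\ep\downarrow0$, for all $t,a,b$.

By \eqref{E:k}, the smooth function $f_\ep$ is bounded. Hence
$H_\ep:=\nu\Delta+\lambda^2f_\ep$ is self-adjoint on $L^2(\R^d)$ with core
$C_c^\infty$, and its Duhamel series $p^\ep_t$ is the continuous symmetric kernel
of $e^{tH_\ep}$. For $\phi\in C_c^\infty$,
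\[
\langle\phi,H_\ep\phi\rangle=\int_{\R^d}\calQ_\lambda\big(\phi(\cdot+y)\big)\,q_\ep(y)\,\ud y.
\]
Thus $H_\ep\le\calE(\lambda)$, and
$\langle\phi,H_\ep\phi\rangle\to\calQ_\lambda(\phi)$ as $\ep\downarrow0$.

\smallskip
\emph{Step 2: the lower bound.} Choose $\phi\in C_c^\infty$ with
$\Norm{\phi}_{L^2}=1$ and $\calQ_\lambda(\phi)>\theta$. There is $c>0$ such that
$q_1(a-\cdot)\ge\sqrt c\,|\phi|$ whenever $|a|\le r$. We use the semigroup
property with $p_1^\ep(a,z)\ge q_1(a-z)$, and then Jensen's inequality for the
spectral measure of $\phi$:
\[
p_t^\ep(a,b)\ge\iint q_1(a-z)\,p^\ep_{t-2}(z,z')\,q_1(z'-b)\,\ud z\,\ud z'
\ge c\,\langle\phi,e^{(t-2)H_\ep}\phi\rangle
\ge c\,e^{(t-2)\langle\phi,H_\ep\phi\rangle}.
\]
Letting $\ep\downarrow0$ gives \eqref{E:pLow}. Since $p_t(0,0)\le Ce^{\gamma t}$
for $t\ge3$, this also shows that $\calE(\lambda)\le\gamma<\infty$.

\smallskip
\emph{Step 3: the upper bound.} Let $\psi:=p^\ep_{1/2}(\cdot,0)$. By the
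semigroup property and $H_\ep\le\calE(\lambda)$,
\[
p_t^\ep(0,0)=\langle\psi,e^{(t-1)H_\ep}\psi\rangle
\le e^{(t-1)\calE(\lambda)}\langle\psi,\psi\rangle
=e^{(t-1)\calE(\lambda)}\,p_1^\ep(0,0).
\]
Let $\ep\downarrow0$ and apply \eqref{E:Center} to obtain \eqref{E:pUp}.
\end{proof}

Now let $\mu\in\calM_H(\R^d)$ with $\mu>0$, and choose $r$ so that
$\mu(\{|y|\le r/2\})>0$. By Theorem \ref{T:ExUni} and \eqref{E:Pos}, we have
$g_{l_\rho}\le g\le g_{L_\rho}$. Insert \eqref{E:Factor} and Lemma \ref{L:Spec},
keeping only $|y|,|y'|\le r/2$ in the lower bound. For every
$\theta<\calE(l_\rho)$, we obtain
\begin{align}\label{E:Two}
c\,t^{-d/2}\exp\Big(\theta t-\frac{(|x|+r)^2}{\nu t}\Big)
\le\E[u(t,x)^2]\le C\,t^{d/2}e^{\calE(L_\rho)t}J_0(t,x)^2
\end{align}
for all $t\ge3$ and $x\in\R^d$. Completing the square also gives
\begin{align}\label{E:Gauss}
G(t,z)\le(2\pi\nu t)^{-d/2}e^{\nu\beta^2t/2-\beta|z|}\qquad\text{for all $\beta>0$.}
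\end{align}

\begin{proof}[Proof of Theorem \ref{T:Phase}]
Fix $x$. By \eqref{E:Init} and \eqref{E:Gauss}, we have
$ct^{-d/2}\le J_0(t,x)\le C_\beta e^{\nu\beta^2t/2}$ for $t\ge1$ and every
$\beta>0$. So $t^{-1}\log J_0(t,x)\to0$. Since $\E|u|=\E u=J_0$, this gives
$m_1(x)=0$. Together with \eqref{E:Two}, it gives the bounds on
$\underline m_2(x)$ and $\overline m_2(x)$ in \eqref{E:Main}. Finally
$\calE\ge0$, since a dilation makes $\int|\nabla\phi|^2$ arbitrarily small with
$\Norm{\phi}_{L^2}=1$.

\smallskip
(1) By definition, $\calE(\lambda)>0$ if and only if $\lambda>\lambda_c$. Now
apply \eqref{E:Main}.

\smallskip
(2) By \eqref{E:k} and Tonelli's theorem,
\[
\frac2\nu\,\Upsilon(0)=\int_0^\infty k(t)\,\ud t
=\int_{\R^d}\Big(\int_0^\infty G(t,z)\,\ud t\Big)f(z)\,\ud z.
\]
The inner integral is infinite for $d\le2$, and is a constant multiple of
$|z|^{2-d}$ for $d\ge3$. This proves the equivalence. Next we claim that, for
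$\gamma\ge0$,
\begin{align}\label{E:EUp}
\lambda^2\,\Upsilon(\gamma/\nu)<\nu\quad\Longrightarrow\quad\calE(\lambda)\le\gamma.
\end{align}
Take $\rho(z)=\lambda z$ and let $\mu$ be Lebesgue measure, so that $J_1=1$. By
\eqref{E:k},
\[
\calT(e^{\gamma t})\le e^{\gamma t}\int_0^\infty e^{-\gamma s}k(2s)\,\ud s
=\nu^{-1}\Upsilon(\gamma/\nu)\,e^{\gamma t}.
\]
Summing a geometric series gives $g_\lambda\le Ce^{\gamma t}$, and
\eqref{E:EUp} follows from \eqref{E:Main}. The case $\gamma=0$ shows that
$\lambda_c^2\ge\nu/\Upsilon(0)$.

\smallskip
(3) If $d\le2$, there are cutoffs $\phi_n\in C_c^\infty$, equal to $1$ on
$\{|x|\le n\}$, with $\int|\nabla\phi_n|^2\to0$. (Use linear cutoffs for $d=1$
and logarithmic ones for $d=2$.) Then \eqref{E:Hardy} forces $\lambda_c=0$. In
any dimension, \eqref{E:Hardy} extends to $\phi=G(t,\cdot)^{1/2}$ by truncation
and Fatou's lemma. For this $\phi$ it reads $\lambda_c^2\,k(t)\le d/(4t)$, which
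gives the last claim.
\end{proof}

\section{Intermittency fronts: proof of Theorem \ref{T:Front}}\label{S:Front}

\begin{proof}[Proof of Theorem \ref{T:Front}]
At $|x|=\alpha t$, the left side of \eqref{E:Two} has exponential rate
$\theta-\alpha^2/\nu$. If $\alpha^2<\nu\calE(l_\rho)$, this is positive for
$\theta$ close to $\calE(l_\rho)$, which proves the first inequality. The second
holds because a supremum over $|x|\ge\alpha t$ is nonincreasing in $\alpha$. For
the third, \eqref{E:Gauss} and the assumption on $\mu$ give
$J_0(t,x)\le Ct^{-d/2}e^{\nu\beta^2t/2-\beta|x|}$. By \eqref{E:Two}, for $t\ge3$,
\[
\sup_{|x|\ge\alpha t}\E[u(t,x)^2]\le C\exp\big((\calE(L_\rho)+\nu\beta^2-2\alpha\beta)\,t\big).
\]
The rate is negative when $\alpha>\nu\beta/2+\calE(L_\rho)/(2\beta)$.
\end{proof}

\begin{remark}
The upper bound in \cite[Theorem 1.4]{CK} follows from Theorem \ref{T:Front},
\eqref{E:EUp} and $\Upsilon(\gamma/\nu)\le2\Upsilon(2\gamma/\nu)$. That theorem
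also asserts that $\underline\lambda(2)>0$ whenever $\Upsilon(0)=\infty$, and this
fails along with (C). Indeed, take $f$ as in Example \ref{Eg:Counter},
$\mu=\delta_0$ and $L_\rho\le\lambda_c$. Then Theorem \ref{T:Front} applies with
every $\beta>0$ and gives $\overline\lambda(2)=0$.
\end{remark}

\appendix
\section{Appendix: Examples}

Both examples use the classical Hardy inequality for $d\ge3$,
\begin{align}\label{E:Classical}
\frac{(d-2)^2}4\int\frac{\phi(x)^2}{|x|^2}\,\ud x\le\int|\nabla\phi|^2,
\qquad\phi\in C_c^\infty(\R^d),
\end{align}
in which the constant is optimal.

\begin{example}[Radially nonincreasing kernels]
Let $d\ge3$, and let $f$ be a nonincreasing function of $|x|$. Then
\[
\lambda_c>0\quad\Longleftrightarrow\quad\sup_{t>0}t\,k(t)<\infty
\quad\Longleftrightarrow\quad\sup_{x\ne0}|x|^2f(x)<\infty.
\]
The first condition implies the second by Theorem \ref{T:Phase}(3). The second
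implies the third because
$k(|x|^2)\ge f(x)\int_{|z|\le|x|}G(|x|^2,z)\,\ud z=cf(x)$. The third implies the
first by \eqref{E:Classical}.

For $f(x)=(1+|x|^2)^{-1}$, inequality \eqref{E:Classical} gives
$\lambda_c\ge\sqrt\nu\,(d-2)/2$. Testing \eqref{E:Hardy} with $\phi(\cdot/r)$ and
letting $r\to\infty$ shows that equality holds. This is the exact threshold in
Example \ref{Eg:Counter}.
\end{example}

\begin{example}[The function $\Upsilon$ does not determine the phase]\label{Eg:Same}
Let $d=3$ and $f_1(x)=e^{-x_1^2-x_2^2}$. Let $f_2$ be the average of $f_1$ over
all rotations:
\[
f_2(x)=\int_0^1e^{-|x|^2(1-s^2)}\,\ud s\le\int_0^1e^{-|x|^2(1-s)}\,\ud s\le\frac1{|x|^2}.
\]
Both are bounded correlation functions. Since $G$ is radial, they have the same
$k$, and hence the same $\Upsilon$. For $f_2$, inequality \eqref{E:Classical}
gives $\lambda_c\ge\sqrt\nu/2$. For $f_1$, test \eqref{E:Hardy} with
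$\phi_n(x_1,x_2)\,\chi(x_3/r)$, where $\phi_n$ are the planar cutoffs from the
proof of Theorem \ref{T:Phase}(3) and $0\ne\chi\in C_c^\infty(\R)$. Letting
$r\to\infty$ and then $n\to\infty$ gives $\lambda_c=0$. So there is a phase
transition for $f_2$, but none for $f_1$.
\end{example}

\end{document}
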